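\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage{mathtools}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\imb}{imb}
\DeclareMathOperator{\exc}{exc}
\newcommand{\mset}[1]{\left\{\!\left\{#1\right\}\!\right\}}
\newcommand{\sd}{\mathbin{\oplus}}

\title[A sharp form of the Imbalance Theorem]{A Sharp Form of the Imbalance Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{05C07, 05C35}
\keywords{edge imbalance, graphic sequence, degree class, block graph, Erd\H{o}s--Gallai theorem}

\begin{document}

\begin{abstract}
Let $M_G$ be the multiset of the numbers $|d_G(u)-d_G(v)|$, taken over the
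edges $uv$ of a graph $G$.  The Imbalance Theorem says that $M_G$ is graphic
if no two adjacent vertices have the same degree.  We show that each vertex
of degree $d$ may be allowed $\lceil d/2\rceil$ neighbors of its own degree,
and that this is optimal for every $d\ge3$.  More generally, if $M_G$ is not
graphic, then for some $d$ there are more than $d/2$ vertices of degree $d$,
and the number $b_d$ of edges leaving this set satisfies
\[
  0<b_d\le\lfloor (d+1)^2/4\rfloor-2.
\]
Every feasible set of parameters in this range occurs.  We also find the
largest subgraph-closed restriction on the edges of imbalance zero that
forces $M_G$ to be graphic, and we prove that $M_G$ is graphic for all block
graphs and for all bicyclic graphs but one.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, a graph is finite and has no loops or multiple edges, and
$d_G(v)$ denotes the degree of $v$ in $G$.  An edge $uv$ has \emph{imbalance}
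$\imb_G(uv)=|d_G(u)-d_G(v)|$, and it is \emph{balanced} if this number is
zero.  We ask when the multiset
\[
  M_G=\mset{\imb_G(e):e\in E(G)}
\]
is \emph{graphic}, that is, when it lists the degrees of some graph.

Imbalances go back to Albertson's work on
irregularity~\cite{Albertson1997}.  Kozerenko and
Skochko~\cite{KozerenkoSkochko2014} proved that $M_G$ is graphic for trees
and several other families, and conjectured the same for every graph without
balanced edges.  Kozerenko and Serdiuk~\cite{KozerenkoSerdiuk2023} added
unicyclic graphs and three families of block graphs, among others.  The
conjecture, which we call the Imbalance Theorem, was proved by Schreib and
Yavari~\cite{SchreibYavari2026}.  They report an earlier, independent proof
by Raoui~\cite{Raoui2026}, which we know only through their account.

Some restriction on balanced edges is needed.  Let $G_0$ be obtained from
$K_4-e$ by attaching a leaf to each of its two vertices of degree two.  Then
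$M_{G_0}=\mset{2,2,0,0,0,0,0}$ is not graphic.  We show that every such
failure involves a large set of vertices of equal degree with few edges to
the rest of the graph.

The \emph{degree class} $V_d$ is the set of vertices of degree $d$.  Let
$n_d=|V_d|$, and let $b_d$ count the edges with exactly one endpoint in
$V_d$.  Call $V_d$ \emph{insular} if
\[
  n_d>\frac d2
  \qquad\text{and}\qquad
  0<b_d\le\left\lfloor\frac{(d+1)^2}{4}\right\rfloor-2.
\]

\begin{theorem}[Main theorem]\label{thm:main}
If $G$ has no insular degree class, then $M_G$ is graphic.
\end{theorem}

A particular graph with an insular class may still have a graphic imbalance
multiset.  However, no triple of parameters can be removed from the
definition.

\begin{theorem}[Sharpness]\label{thm:sharp}
Suppose that some graph has an insular class $V_d$ with $n_d=n$ and $b_d=b$.
Then there is a graph $G$ with $n_d=n$ and $b_d=b$ such that $V_d$ is its
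only insular class and $M_G$ is not graphic.
\end{theorem}

The Imbalance Theorem requires all edges at each vertex to be unbalanced.
Half of them, rounded down, are enough.

\begin{corollary}\label{cor:half}
Suppose that, for every $d\ge3$, each vertex of degree $d$ in $G$ has at most
$\lceil d/2\rceil$ neighbors of degree $d$.  Then $M_G$ is graphic.  The
statement becomes false if $\lceil d/2\rceil$ is increased by one for any
single $d\ge3$.
\end{corollary}

One can also restrict the balanced edges without referring to degrees in $G$.
Let $B(G)$ be the graph formed by the balanced edges and their endpoints.
Call a graph $H$ \emph{nearly cubic} if its maximum degree is at most three
and $3|V(H)|-2|E(H)|\in\{1,2\}$.

\begin{theorem}\label{thm:cubic}
If $B(G)$ has no nearly cubic subgraph, then $M_G$ is graphic.  Conversely,
every nearly cubic graph equals $B(G)$ for some $G$ such that $M_G$ is not
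graphic.
\end{theorem}

Thus the graphs with no nearly cubic subgraph form the unique largest
subgraph-closed class $\mathcal F$ for which $B(G)\in\mathcal F$ forces $M_G$
to be graphic.  A nearly cubic graph has $n\ge4$ vertices and more than
$3(n-1)/2$ edges.  Hence $\mathcal F$ contains all graphs in which no two
cycles share an edge, and all graphs with at most four edges.  In particular,
$M_G$ is graphic whenever $G$ has at most four balanced edges, and $G_0$
shows that four cannot be replaced by five.

Our last result continues the study of special families
in~\cite{KozerenkoSerdiuk2023}, where these questions originate.  A
\emph{block graph} is a graph whose blocks are complete, and a \emph{bicyclic
graph} is a connected graph with one more edge than it has vertices.

\begin{theorem}\label{thm:families}
\textup{(a)} If $G$ is a block graph, then $M_G$ is graphic.

\textup{(b)} If $G$ is bicyclic and not isomorphic to $G_0$, then $M_G$ is
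graphic.
\end{theorem}

From~\cite{SchreibYavari2026} we take the parity argument and the idea of
comparing the Erd\H{o}s--Gallai inequality for $k$ edges with the quantity
$k(\Delta-k)$, where $\Delta$ is the maximum degree.  The proof given there
counts edges near a vertex of maximum degree and needs those edges to be
unbalanced.  We count instead the edges that cross each degree threshold.
This gives a bound, Lemma~\ref{lem:cut}, that holds in every graph.  The proof
of Theorem~\ref{thm:cubic} also uses the method of Alon, Friedland, and
Kalai~\cite{AlonFriedlandKalai1984} for finding regular subgraphs.

\section{Preliminaries}

Graphic multisets are recognized by the following test.

\begin{theorem}[Erd\H{o}s--Gallai~\cite{ErdosGallai1960}]\label{thm:EG}
Integers $x_1\ge\cdots\ge x_m\ge0$ form a graphic multiset exactly when their
sum is even and
\[
  \sum_{i\le k}x_i\le k(k-1)+\sum_{i>k}\min\{k,x_i\}
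  \qquad(1\le k\le m).
\]
\end{theorem}

The sum of $M_G$ is always even, since modulo $2$
\[
  \sum_{e\in E(G)}\imb_G(e)
  \equiv\sum_{uv\in E(G)}\bigl(d_G(u)+d_G(v)\bigr)
  =\sum_{v}d_G(v)^2
  \equiv2|E(G)|.
\]
Define the \emph{excess} of a set $A$ of $k\ge1$ edges by
\[
  \exc(A)=\sum_{e\in A}\imb_G(e)-k(k-1)
          -\sum_{e\in E(G)\setminus A}\min\{k,\imb_G(e)\}.
\]
Call $A$ \emph{leading} if no edge outside $A$ has larger imbalance than an
edge of $A$.  Leading sets maximize the excess among sets of a given size.
By Theorem~\ref{thm:EG}, $M_G$ therefore fails to be graphic if and only if
some set, or equivalently some leading set, has positive excess.  With the
notation $q^+=\max\{q,0\}$, the parity computation also gives
\begin{equation}\label{eq:parity}
  \exc(A)\equiv\sum_{e\in E(G)\setminus A}(\imb_G(e)-k)^+\pmod2.
\end{equation}

For integers $d\ge0$ and $s$, put
\begin{gather*}
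  f_d(s)=s(d+1-s)=\frac{(d+1)^2}{4}-\Bigl(s-\frac{d+1}{2}\Bigr)^2,\\
  \tau_d=\max_{s\in\mathbb Z}f_d(s)=\lfloor(d+1)^2/4\rfloor.
\end{gather*}
The function $f_d$ is symmetric about $(d+1)/2$ and increases up to that
point.  Moreover,
\begin{equation}\label{eq:near-top}
  f_d(s)\ge\tau_d-1\qquad\text{if }|s-(d+1)/2|\le1.
\end{equation}
Summing degrees over $V_d$ gives
\begin{equation}\label{eq:boundary}
  b_d=dn_d-2|E(G[V_d])|\ge f_d(n_d).
\end{equation}
By \eqref{eq:near-top}, \eqref{eq:boundary}, and the fact that $\tau_d\le2$
for $d\le2$, an insular class satisfies
\begin{equation}\label{eq:insular}
  d\ge3\qquad\text{and}\qquad n_d\ge d/2+2.
\end{equation}

Three further classical results are needed, in Section~\ref{sec:cubic} only.

\begin{theorem}[Olson~\cite{Olson1969}]\label{thm:olson}
Every sequence of at least $2j+1$ elements of $(\mathbb Z/3\mathbb Z)^j$ has
a nonempty subsequence with sum zero.
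\end{theorem}

\begin{theorem}[Vizing~\cite{Vizing1964}]\label{thm:vizing}
The edges of a graph of maximum degree at most $d$ can be partitioned into
$d+1$ possibly empty matchings.
\end{theorem}

\begin{theorem}[Edmonds~\cite{Edmonds1965}]\label{thm:edmonds}
A nonnegative weighting of the edges of a graph is a convex combination of
indicator vectors of matchings if and only if the weight at each vertex is at
most $1$ and the weight inside each vertex set $S$ of odd size is at most
$(|S|-1)/2$.
\end{theorem}

\section{A cut bound}

\begin{lemma}[Cut bound]\label{lem:cut}
Let $G$ be any graph, let $\Delta$ be its maximum degree, and let $A$ be a
set of $k\ge1$ edges with $\exc(A)>0$.  Then $r=\Delta-k$ is positive.  Let
$d$ be the $(r+1)$st term of the nonincreasing degree sequence of $G$, let
$\alpha$ count the edges that join a vertex of degree greater than $d$ to a
vertex of degree less than $d$, and put
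\[
  s=\begin{cases}r&\text{if }d<\Delta,\\ r+1&\text{if }d=\Delta.\end{cases}
\]
Then $d>r$, $n_d>d/2$, and
\begin{equation}\label{eq:cut}
  \exc(A)\le f_d(s)-b_d-2(\alpha-k)^+.
\end{equation}
The inequality is strict if $d\ge r+2$ and some edge outside $A$ has
imbalance at least $k$.
\end{lemma}

\begin{proof}
All imbalances are at most $\Delta-1$.  Give each edge the nonnegative cost
\[
  c(e)=\begin{cases}
    \Delta-1-\imb_G(e)&\text{if }e\in A,\\
    \min\{k,\imb_G(e)\}&\text{if }e\notin A.
  \end{cases}
\]
Then $\exc(A)=kr-\sum_e c(e)$, so $r\ge1$.  The graph has at least $\Delta+1$
vertices, so $d$ is defined.

For $1\le t\le\Delta-1$, let $U_t$ be the set of vertices of degree greater
than $t$, and let $C_t$ be the set of edges with exactly one endpoint in
$U_t$.  An edge $e$ lies in exactly $\imb_G(e)$ of these $\Delta-1$ cuts.
Write $\sd$ for symmetric difference.  If $T\subseteq\{1,\ldots,\Delta-1\}$
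and $|T|\le k$, then $e\in A\sd C_t$ for at most $c(e)$ values $t\in T$.
Hence
\begin{equation}\label{eq:levels}
  \exc(A)\le kr-\sum_{t\in T}|A\sd C_t|.
\end{equation}
This inequality is strict if $|T|<k$ and some edge outside $A$ has imbalance
at least $k$, because that edge has cost $k$.

Suppose that $|U_t|=q+1$.  One vertex of $U_t$ has degree $\Delta$, the
others have degree at least $t+1$, and each has at most $q$ neighbors in
$U_t$.  Thus
\begin{equation}\label{eq:cut-size}
  |C_t|\ge\Delta+q(t+1)-q(q+1)=\Delta+q(t-q).
\end{equation}
If $t\ge\max\{d,r\}$, then $0\le q<r\le t$, so $|C_t|\ge\Delta$.  Therefore
\begin{equation}\label{eq:high}
  |A\sd C_t|\ge r\qquad\text{for }\max\{d,r\}\le t\le\Delta-1.
\end{equation}
If $d\le r$, then \eqref{eq:levels} with $T=\{r,\ldots,\Delta-1\}$ would give
$\exc(A)\le0$.  So $d>r$.

Suppose first that $d=\Delta$.  Then $\alpha=0$ and $|C_{\Delta-1}|=b_d$.
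Taking $T=\{\Delta-1\}$, we get
\[
  \exc(A)\le kr-(b_d-k)=f_d(r+1)-b_d,
\]
which is \eqref{eq:cut}.

Suppose next that $d<\Delta$.  Take $T=\{d-1,\ldots,\Delta-1\}$, which has
$\Delta-d+1\le k$ elements.  Each edge leaving $V_d$ lies in exactly one of
$C_{d-1}$ and $C_d$, and hence in exactly one of $A\sd C_{d-1}$ and
$A\sd C_d$.  The edges counted by $\alpha$ lie in both cuts, and at least
$(\alpha-k)^+$ of them are outside $A$.  Consequently
\[
  |A\sd C_{d-1}|+|A\sd C_d|\ge b_d+2(\alpha-k)^+.
\]
Apply \eqref{eq:high} to the other $\Delta-1-d$ elements of $T$.  Since
$kr-r(\Delta-1-d)=f_d(r)$, we obtain \eqref{eq:cut}.  In both cases
$d\ge r+2$ implies $|T|<k$, which proves the assertion about strictness.

To bound $n=n_d$, we first show that
\begin{equation}\label{eq:class-size}
  n\ge\min\{s,d+1-s\}.
\end{equation}
If $d=\Delta$, then $n\ge r+1=s$.  So let $d<\Delta$, and suppose that $n<r$
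and $n\le d-r$.  Write $|U_d|=q+1$.  The definition of $d$ gives
$r-n\le q<r$.  At most $(q+1)n$ edges of $C_d$ meet $V_d$, and the others are
counted by $\alpha$.  By \eqref{eq:cut-size},
\begin{align*}
  \alpha-k
  &\ge r-n+q(d-q-n)\\
  &\ge r-n+(r-n)(d-r-n)\\
  &=f_d(r)-f_d(n).
\end{align*}
As $b_d\ge f_d(n)$, inequality \eqref{eq:cut} now gives $\exc(A)\le0$, a
contradiction.  This proves \eqref{eq:class-size}.

Finally, if $n\le d/2$, then \eqref{eq:boundary} and \eqref{eq:class-size}
give $b_d\ge f_d(n)\ge f_d(s)$, and again $\exc(A)\le0$.  Hence $n>d/2$.
\end{proof}

\section{Proof of the main theorem}

The cut bound gives $b_d\le\tau_d-1$ at once.  Parity supplies the last unit.

\begin{lemma}\label{lem:last}
If the set $A$ in Lemma~\ref{lem:cut} is leading, then $b_d\le\tau_d-2$.
\end{lemma}

\begin{proof}
Suppose that $b_d\ge\tau_d-1$.  Then the right-hand side of \eqref{eq:cut} is
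at most $1$.  So equality holds in \eqref{eq:cut}, and
\[
  \exc(A)=1,\qquad f_d(s)=\tau_d,\qquad b_d=\tau_d-1,\qquad\alpha\le k.
\]
By \eqref{eq:parity}, some edge $e\notin A$ has imbalance at least $k+1$.
Thus $k+1\le\Delta-1$, that is, $r\ge2$.  Since \eqref{eq:cut} is not strict,
$d=r+1\ge3$.

If $d=\Delta$, then $s=d$ and $\tau_d=f_d(d)=d$, which is false for $d\ge3$.
Hence $d<\Delta$ and $\tau_d=f_d(d-1)=2d-2$.  Because
\[
  \tau_d-(2d-2)=\lfloor(d-3)^2/4\rfloor,
\]
we have $d\in\{3,4\}$.  The number $b_d=2d-3$ is odd, so $d$ is odd by
\eqref{eq:boundary}.  Therefore $d=3$, $r=2$, and $k+1=\Delta-1$.

As $A$ is leading, all $k+1$ edges of $A\cup\{e\}$ have imbalance $\Delta-1$.
Each joins a vertex of degree $\Delta>3$ to a leaf.  This gives
$\alpha\ge k+1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Deleting a regular component removes only zeros from $M_G$, changes no $b_d$,
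and increases no $n_d$.  We may therefore assume that $G$ has no regular
component, so that $b_d>0$ whenever $V_d\ne\varnothing$.  If $M_G$ is not
graphic, some leading set has positive excess.  Lemmas~\ref{lem:cut}
and~\ref{lem:last} then provide a degree $d$ with $n_d>d/2$ and
$b_d\le\tau_d-2$.  The class $V_d$ is insular, contrary to the hypothesis.
\end{proof}

\section{Sharpness}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
By \eqref{eq:boundary} and \eqref{eq:insular}, we have $d\ge3$,
$n\ge d/2+2$, and $b\ge f_d(n)$, and there is a graph with $n$ vertices and
$(dn-b)/2$ edges.  Among such graphs choose $H$ with the least sum of squared
degrees.  Its degrees differ by at most one, since otherwise an edge could be
moved from a vertex of largest degree to one of smallest degree.  In
particular, they are at most $d$.  List the vertices as $v_1,\ldots,v_n$ in
nondecreasing order of degree.  Then each $v_i$ occurs exactly $d-d_H(v_i)$
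times among the first $b$ terms of the periodic sequence
\begin{equation}\label{eq:periodic}
  v_1,\ldots,v_n,v_1,\ldots,v_n,\ldots.
\end{equation}

If $b<d$, attach $d-d_H(v_i)$ leaves to each $v_i$.  The nonzero imbalances
of the resulting graph are $b$ copies of $d-1\ge b$.  They do not form a
graphic multiset, and we are done.

Now let $b\ge d=f_d(1)$.  Let $p\ge1$ be the largest integer with
$p\le(d+1)/2$ and $f_d(p)\le b$, and put $j=b-f_d(p)$.  Since $b<\tau_d$,
\[
  p+1\le(d+1)/2
  \qquad\text{and}\qquad
  0\le j<f_d(p+1)-f_d(p)=d-2p.
\]
Also $f_d(d+1-n)=f_d(n)\le b$, so the choice of $p$ gives $n\ge d+1-p$.  Set
\[
  (q,\beta_0)=\begin{cases}
    (p,f_d(p))&\text{if }p+j\le(d+1)/2,\\
    (p+1,b)&\text{otherwise,}
  \end{cases}
\]
and let $g=q(d+2-q)$.  In the first case $g=f_d(p)+p$.  In the second,
$g=(p+1)(d+1-p)=b+d+1-p-j$.  In both cases
\[
  \beta_0\le\min\{b,g,qn\}
  \qquad\text{and}\qquad
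  g+b-2\beta_0\le(d+1)/2.
\]
Since $g+b\ge(d+1)/2$, there is an integer $\beta$ with $0\le\beta\le\beta_0$
such that
\[
  k=g+b-2\beta\qquad\text{satisfies}\qquad|k-(d+1)/2|\le1.
\]

Split the first $\beta$ terms of \eqref{eq:periodic} into $q$ consecutive,
possibly empty, runs of length at most
$\lceil\beta/q\rceil\le\min\{n,d+2-q\}$.  Add to $H$ a disjoint copy of $K_q$,
and join its $i$th vertex to the vertices of the $i$th run.  No multiple edge
arises.  The vertices of $H$ now have degree at most $d$, and those of $K_q$
have degree at most $d+1$.  Raise these degrees to exactly $d$ and $d+1$ by
attaching $b-\beta$ leaves to $H$ and $g-\beta$ leaves to $K_q$.  Call the
result $G$.

In $G$ we have $n_d=n$ and $b_d=b$.  The other nonempty classes are $V_1$ and
$V_{d+1}$.  Neither is insular, by \eqref{eq:insular} and the bound
$q\le(d+1)/2$.  Let $A$ be the set of the $k$ pendant edges.  Outside $A$,
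there are $\beta$ edges of imbalance one, and all other edges are balanced.
By \eqref{eq:near-top},
\begin{align*}
  \exc(A)
  &=(b-\beta)(d-1)+(g-\beta)d-k(k-1)-\beta\\
  &=f_d(k)-b\ge\tau_d-1-b>0.
\end{align*}
Hence $M_G$ is not graphic.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:half}]
If $V_d$ were insular, the hypothesis and \eqref{eq:insular} would give
\[
  b_d\ge\lfloor d/2\rfloor\,n_d\ge\frac{(d-1)(d+4)}4>\frac{(d+1)^2}4-2,
\]
a contradiction.  So Theorem~\ref{thm:main} applies.

For the second assertion, fix $d\ge3$ and put $n=\lceil d/2\rceil+2$.  Some
graph has an insular class $V_d$ of size $n$.  For $d=3$ take $G_0$.  For
$d\ge4$ attach leaves to $K_n$ until all its vertices have degree $d$; then
$b_d=f_d(n)$ is positive and equals $\tau_d-2$ or $\tau_d-4$.  Now take the
graph constructed in the preceding proof.  A vertex of degree $d$ has at most
$n-1=\lceil d/2\rceil+1$ neighbors of its own degree.  A vertex of degree
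$d+1$ has fewer than $(d+1)/2$, and all other vertices are leaves.
\end{proof}

\section{Nearly cubic subgraphs}\label{sec:cubic}

The use of the theorems of Olson and Vizing in the next lemma
follows~\cite{AlonFriedlandKalai1984}.  We leave one or two vertices
unconstrained, and we sharpen the resulting bound with Edmonds's theorem.

\begin{lemma}\label{lem:sparse}
Let $H$ have $n\ge1$ vertices, $m$ edges, maximum degree at most $d$, and no
nearly cubic subgraph.
\begin{enumerate}
\item[(i)] If $d=4$ and $n\ge2$, then $m\le2n-3$.
\item[(ii)] If $d\ge5$, then $m\le2d(n-1)/5$.
\item[(iii)] In all cases, $m\le n(n+1)/4$.
\end{enumerate}
\end{lemma}

\begin{proof}
Regard a nonempty set $F$ of edges as a graph without isolated vertices.
Call $F$ \emph{forbidden} if its degrees are at most $3$ and
$\sum_{v\in V(F)}(3-d_F(v))\le2$.  A forbidden set is nearly cubic or cubic,
and deleting an edge from a cubic graph leaves a nearly cubic one.  So $H$
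contains no forbidden set.

(i) Suppose that $m\ge2n-2$, and choose an edge $uv$.  There are at least
$2(n-2)+1$ other edges.  Apply Theorem~\ref{thm:olson} to their incidence
vectors on $V(H)\setminus\{u,v\}$.  We obtain a nonempty set $F$ of edges,
with $uv\notin F$, in which every vertex other than $u$ and $v$ has degree
$0$ or $3$.  The degrees of $u$ and $v$ in $F$ are at most $3$.  If one of
them is $0$ or $3$, then $F$ is forbidden.  Otherwise $F\cup\{uv\}$ is
forbidden.

(ii) We use induction on $d$.  Let $d=5$, and suppose that $m\ge2n-1$.
After deleting edges we may assume that $m=2n-1$, so some vertex $u$ has
degree at most $3$.  Theorem~\ref{thm:olson}, applied to the incidence vectors
on $V(H)\setminus\{u\}$, gives a nonempty set of edges in which every vertex
other than $u$ has degree $0$ or $3$.  This set is forbidden.

Let $d\ge6$, and let $S\subseteq V(H)$ be nonempty.  Partition the edges of
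$H[S]$ into $d+1$ matchings by Theorem~\ref{thm:vizing}.  The case $d=5$
applies to the union of the five largest, so
\[
  |E(H[S])|\le\frac{d+1}{5}\cdot2(|S|-1)\le\frac d2(|S|-1).
\]
By Theorem~\ref{thm:edmonds}, the constant weighting $1/d$ is a convex
combination of matchings with positive coefficients.  Each of these matchings
covers every vertex of degree $d$, and one of them has at most $m/d$ edges.
Deleting it leaves a graph of maximum degree at most $d-1$.  By induction,
$(d-1)m/d\le2(d-1)(n-1)/5$, as required.

(iii) The graph $K_4-e$ is nearly cubic, so adjacent vertices of $H$ have at
most one common neighbor.  Therefore
\[
  \frac{4m^2}{n}\le\sum_v d_H(v)^2
  =\sum_{uv\in E(H)}\bigl(d_H(u)+d_H(v)\bigr)\le m(n+1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cubic}]
Suppose that $B(G)$ has no nearly cubic subgraph.  By Theorem~\ref{thm:main},
it suffices to rule out an insular class $V_d$.  Assume that there is one, and
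put $H=G[V_d]$ and $n=n_d\ge d/2+2$.  A nearly cubic graph has no isolated
vertex, so $H$ has no nearly cubic subgraph either.

If $d=3$, then $b_d\in\{1,2\}$, and $H$ itself is nearly cubic.  If $d=4$,
then Lemma~\ref{lem:sparse}(i) gives $b_d\ge6=\tau_4$.  So let $d\ge5$.  If
$n\le(3d-3)/2$, then part (iii), together with $n\ge(d+1)/2$, gives
\[
  b_d\ge\frac{n(2d-1-n)}2\ge\frac{3(d+1)(d-1)}8\ge\frac{(d+3)(d-1)}4.
\]
If $n\ge(3d-3)/2$, then part (ii) gives
\[
  b_d\ge\frac{d(n+4)}5\ge\frac{d(3d+5)}{10}\ge\frac{(d+3)(d-1)}4.
\]
Since $(d+3)(d-1)/4\ge\tau_d-1$, every case is contradictory.

Conversely, let $H$ be nearly cubic, and form $G$ by attaching $3-d_H(v)$
leaves to each vertex $v$.  Then $B(G)=H$.  The nonzero part of $M_G$ is
$\mset{2}$ or $\mset{2,2}$, and neither is graphic.
\end{proof}

\section{Block graphs and bicyclic graphs}

Block graphs can have insular classes, so they need a separate argument.  Let
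$G$ be a block graph, let $Q$ be a block with $|Q|\ge2$ vertices, and let $y$
be a vertex of $Q$.  The \emph{branch} $G_{Q,y}$ is the component of $G-E(Q)$
that contains $y$.  The degree of $y$ in this branch is
\[
  h_Q(y)=d_G(y)-(|Q|-1).
\]
We use two standard properties of blocks.  First, the edges of $G$ that leave
$G_{Q,y}$ are exactly the edges of $Q$ at $y$.  Second, if $y$ runs over the
neighbors of a fixed vertex $u$ and $Q$ is the block containing $uy$, then
the branches $G_{Q,y}$ are pairwise disjoint and avoid $u$.

Fix $k\ge1$.  Put $\kappa(e)=\min\{k,\imb_G(e)\}$, and for a subgraph $J$ let
$\kappa(J)=\sum_{e\in E(J)}\kappa(e)$.

\begin{lemma}\label{lem:branch}
Every branch satisfies $\kappa(G_{Q,y})\ge h_Q(y)\min\{k,|Q|-1\}$.
\end{lemma}

\begin{proof}
We use induction on the number of edges in the branch.  There is nothing to
prove if $h_Q(y)=0$.  Let $z$ be one of the $h_Q(y)$ neighbors of $y$ outside
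$Q$, and let $R$ be the block containing $yz$.  Since
$d_G(y)\ge(|Q|-1)+(|R|-1)$ and $d_G(z)=|R|-1+h_R(z)$, we have
\[
  \imb_G(yz)+h_R(z)\ge|Q|-1.
\]
By induction, $\kappa(G_{R,z})\ge h_R(z)$.  Hence
$\kappa(yz)+\kappa(G_{R,z})\ge\min\{k,|Q|-1\}$.  Summing over $z$ counts no
edge twice and proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:families}\textup{(a)}]
Let $A$ be a set of $k\ge1$ edges.  For each $e\in A$ choose an endpoint of
largest degree, and call it the \emph{top} of $e$.  Consider an ordered pair
$(u,y)$ of adjacent vertices, and let $Q$ be the block containing $uy$.  Call
the pair \emph{free} if $u$ is a top, $uy\notin A$, and $G_{Q,y}$ contains no
top.

Let $e\in A$ have top $u$ and lie in the block $P$.  The other endpoint of
$e$ has degree at least $|P|-1$, so $u$ has $h_P(u)\ge\imb_G(e)$ neighbors $y$
outside $P$.  The edge $e$ prevents none of these pairs $(u,y)$ from being
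free, and each other edge $e'\in A$ prevents at most one.  Indeed, if $e'$ has
top $u$, it affects only the pair with $uy=e'$.  Otherwise it affects only the
pair whose branch contains its top.  Thus at least $\imb_G(e)-(k-1)$ of these
pairs are free.

A free pair $(u,y)$ with block $Q$ is counted in this way only for edges of
$A$ that meet $u$ and lie outside $Q$.  There are at most $\min\{k,h_Q(u)\}$
such edges.  Since $h_Q(u)-h_Q(y)=d_G(u)-d_G(y)$, this number is at most
$\kappa(uy)+h_Q(y)$.  Therefore
\begin{equation}\label{eq:free}
  \sum_{e\in A}\imb_G(e)-k(k-1)
  \le\sum_{(u,y)\text{ free}}\bigl(\kappa(uy)+h_Q(y)\bigr).
\end{equation}

Let $\mathcal P$ be the set of pairs $(Q,y)$ that arise from free pairs.  Each
arises from at most $\min\{k,|Q|-1\}$ tops $u$.  By Lemma~\ref{lem:branch},
the right-hand side of \eqref{eq:free} is at most
\begin{equation}\label{eq:supply}
  \sum_{(u,y)\text{ free}}\kappa(uy)
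  +\sum_{(Q,y)\in\mathcal P}\kappa(G_{Q,y}).
\end{equation}
Each edge in the first sum has exactly one endpoint that is a top, while the
edges in the second sum have none.  So the edges in the first sum are
distinct and do not occur in the second, and neither sum involves an edge of
$A$.

We claim that the branches in the second sum are disjoint.  Let $(Q,y)$ and
$(Q',y')$ be distinct members of $\mathcal P$.  An edge of $Q'$ joins $y'$ to
a top.  If $y'$ lay in $G_{Q,y}$, this edge would leave $G_{Q,y}$, forcing
$(Q',y')=(Q,y)$.  So the connected graph $G_{Q,y}$ avoids $y'$, and hence it
is either contained in $G_{Q',y'}$ or disjoint from it.  By symmetry,
$y\notin V(G_{Q',y'})$, so the two branches are disjoint.

Thus \eqref{eq:supply} is at most $\sum_{e\notin A}\kappa(e)$, and
$\exc(A)\le0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:families}\textup{(b)}]
Let $G$ be bicyclic, and suppose that $M_G$ is not graphic.  Choose a leading
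set $A$ of positive excess, and use the notation of Lemma~\ref{lem:cut}.
Since $G$ is connected and not regular, Lemmas~\ref{lem:cut}
and~\ref{lem:last} show that $V_d$ is insular.

The class $V_d$ spans at most $n_d+1$ edges, so $b_d\ge(d-2)n_d-2$.  For
$d\ge4$, \eqref{eq:insular} would give
\[
  b_d+2\ge\frac{(d-2)(d+4)}2>\frac{(d+1)^2}4.
\]
Hence $d=3$ and $2\le n_3-2\le b_3\le2$.  So $V_3$ has four vertices and spans
five edges.  It induces $K_4-e$, which therefore contains every cycle of $G$.
In particular, no other vertex has two neighbors in $V_3$.

Suppose that $\Delta>3$.  Then $s=r\in\{1,2\}$.  If $r=1$, then
\eqref{eq:cut} gives $\exc(A)\le1$.  But no imbalance exceeds $k=\Delta-1$, so
$\exc(A)$ is even by \eqref{eq:parity}, a contradiction.  If $r=2$, then
$U_3$ has one or two vertices.  By \eqref{eq:cut-size}, $|C_3|$ is at least
$\Delta$ or $\Delta+2$, respectively, and at most $|U_3|$ edges of $C_3$ meet
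$V_3$.  Thus $\alpha\ge\Delta-1=k+1$, and \eqref{eq:cut} gives
$\exc(A)\le4-2-2=0$, again a contradiction.

So $\Delta=3$, and $G$ consists of $K_4-e$ with a pendant path at each of its
two vertices of degree two.  Apart from zeros, a path of length one
contributes $\mset{2}$ to $M_G$, and a longer path contributes $\mset{1,1}$.
Both $\mset{2,1,1}$ and $\mset{1,1,1,1}$ are graphic.  Hence both paths have
length one, and $G$ is isomorphic to $G_0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Albertson1997}
M.~O. Albertson, \emph{The irregularity of a graph}, Ars Combin.
\textbf{46} (1997), 219--225.

\bibitem{AlonFriedlandKalai1984}
N.~Alon, S.~Friedland, and G.~Kalai, \emph{Regular subgraphs of almost regular
graphs}, J. Combin. Theory Ser. B \textbf{37} (1984), 79--91.

\bibitem{Edmonds1965}
J.~Edmonds, \emph{Maximum matching and a polyhedron with $0,1$-vertices},
J. Res. Nat. Bur. Standards Sect. B \textbf{69B} (1965), 125--130.

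\bibitem{ErdosGallai1960}
P.~Erd\H{o}s and T.~Gallai, \emph{Graphs with prescribed degrees of vertices}
(Hungarian), Mat. Lapok \textbf{11} (1960), 264--274.

\bibitem{KozerenkoSerdiuk2023}
S.~Kozerenko and A.~Serdiuk, \emph{New results on imbalance graphic graphs},
Opuscula Math. \textbf{43} (2023), 81--100.

\bibitem{KozerenkoSkochko2014}
S.~Kozerenko and V.~Skochko, \emph{On graphs with graphic imbalance
sequences}, Algebra Discrete Math. \textbf{18} (2014), 97--108.

\bibitem{Olson1969}
J.~E. Olson, \emph{A combinatorial problem on finite abelian groups, I},
J. Number Theory \textbf{1} (1969), 8--10.

\bibitem{Raoui2026}
A.~A. Raoui, preprint proving the Imbalance Conjecture, Zenodo, June 8, 2026;
as cited in~\cite{SchreibYavari2026}.

\bibitem{SchreibYavari2026}
J.~A. Schreib and Y.~Yavari, \emph{A proof of the Imbalance Conjecture},
arXiv:2608.09191 (2026).

\bibitem{Vizing1964}
V.~G. Vizing, \emph{On an estimate of the chromatic class of a $p$-graph}
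(Russian), Diskret. Analiz \textbf{3} (1964), 25--30.

\end{thebibliography}

\end{document}
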